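\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,natbib}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sle}{\sqsubseteq}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\title{Separable Preferences in Network Games:\\ A Short Proof and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Root and Sadler (2026) show that one axiom, joint independence, characterizes preferences that are additively separable across opponents. We give a short proof of this theorem, uniqueness included, under the original hypotheses. We measure utility at a single action of the focal player and show that the same scale is additive at all her other actions. The proof invokes no representation theorem. We also show that their companion characterization of strategic separability is false, even for payoffs that depend only on the sum of opponents' actions, and we give the correct condition for threshold preferences of that kind.
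\end{abstract}

\section{Introduction}

In the standard network game of \citet{BCZ}, a player who takes action $a$ against opponents $1,\dots,n$ earns $\beta a+a\sum_i\gamma_is_i-a^2/2$. No term involves two opponents, so this payoff has the form
\begin{equation}\label{eq:sep}
v(a,s_1,\dots,s_n)=\sum_{i=1}^n g_i(a,s_i).
\end{equation}
Which preferences have such a utility? \citet{RS} state two answers. Their Theorem 3 concerns a ranking of all action profiles. It says that, under connectedness and richness assumptions, a representation \eqref{eq:sep} exists exactly when the ranking is \emph{jointly independent}, and that it is then cardinal. Their Theorem 4 makes a parallel claim for the player's rankings of her own actions alone.

Our main contribution is a simpler proof of the first result, which appears below as Theorem \ref{theo:main}. The original proof obtains an additive utility for each own action from a theorem of \citet{W89}. It combines these utilities into an order on pairs of profiles and shows, by a dyadic induction and a continuation argument, that their scales are compatible. It then checks continuity and a hexagon condition for the new order and applies Wakker's theorem again.

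We work with one scale throughout, so there is nothing to reconcile. We measure utility at a single own action $a^*$, and richness extends this utility to every profile. Separability is the statement that utility is additive on \emph{rectangles} of four profiles. Any small rectangle has a copy at $a^*$, where additivity is known, and connectedness then takes care of the large rectangles. The same copies give uniqueness. A reader who grants the classical additive representation theorem, as Root and Sadler do, needs only this argument, which is Section \ref{sec:proof}. To leave nothing hidden, Section \ref{sec:lemma} also proves the one case of the classical theorem that we use.

The second result cannot be given a proof, because it is false. With three opponents and real actions, the payoff $a\,(s_1+s_2+s_3)^{1/3}-a^2$ satisfies all of its hypotheses, yet no function \eqref{eq:sep} induces the same rankings of own actions (Theorem \ref{theo:counter}). We give the correct condition for threshold preferences over a sum of opponents' actions. We do not offer a general repair.

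\subsection*{Related Work}

The axiom and the statement of Theorem \ref{theo:main} are due to \citet{RS}. Their proof also contains two moves that we reuse: replacing a profile by an indifferent one at $a^*$, and deducing a fourth indifference from three others. \citet{QR} earlier axiomatized utilities of the form \eqref{eq:sep}, under the name of conditional additivity. \citet{CW} study the passage from local to global additivity on subsets of products. The version we need is much easier, since we have a full product and a single function defined on all of it.

Lemma \ref{lem:two} is classical; see \citet{D60}, \citet[Chapter 6]{KLST}, and \citet{W88,W89}. Within one own action, joint independence contains the triple cancellation condition of that literature. Comparing tradeoffs across coordinates, and measuring them by counting small steps, are standard ideas there and go back in part to \citet{H01}. We organize the counting as in the construction of Haar measure by ratios of covering numbers \citep{Haar,Weil}.

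Our counterexample turns on consistency among four own actions. This obstacle is known from expected utility theory. \citet{GS} impose a diversity axiom on sets of four acts, and \citet{Perea} replaces it with explicit conditions on three and four choices.

\section{Utility Representations in Network Games}

The focal player has action set $S_0$, and opponent $i\in\{1,\dots,n\}$ has action set $S_i$. Let $S_+=\prod_{i\ge1}S_i$ and $S=S_0\times S_+$, and let $S_{-i}$ be the product over opponents other than $i$. The player has a complete and transitive order $\succeq$ on $S$, with strict part $\succ$ and indifference $\simeq$. For each $s_+\in S_+$ it induces an order $\succeq_{s_+}$ on $S_0$.

A function on $S$ is \textbf{separable} if it has the form \eqref{eq:sep}. The order $\succeq$ is \textbf{separable} if a separable function represents it. The family $\{\succeq_{s_+}\}$ is \textbf{strategically separable} if there is a separable $v$ such that $v(\cdot,s_+)$ represents $\succeq_{s_+}$ for every $s_+$.

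Given an own action $a$, an opponent $i$, and points $x,x'\in S_i$ and $y,y'\in S_{-i}$, not necessarily distinct, we call
\[
p=(a,x,y),\qquad q=(a,x',y),\qquad r=(a,x,y'),\qquad w=(a,x',y')
\]
a \textbf{rectangle} at $a$. A function $v$ is \textbf{additive on} this rectangle if $v(p)+v(w)=v(q)+v(r)$.

\emph{A function is separable if and only if it is additive on every rectangle.} One direction is immediate. For the other, fix $z\in S_+$ and change $z$ into $s_+$ one coordinate at a time. The effect of each change does not depend on the other opponents' actions, so
\[
v(a,s_+)=v(a,z)+\sum_{i=1}^n\big[v(a,s_i,z_{-i})-v(a,z)\big],
\]
which has the form \eqref{eq:sep}.

\section{Independence Axioms}

In terms of rectangles, Definition 4 of \citet{RS} reads as follows.

\begin{definition}
The order $\succeq$ is \textbf{jointly independent} if, for all rectangles $(p,q,r,w)$ and $(p',q',r',w')$,
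\begin{equation}\label{eq:JI}
p\succeq p',\quad q'\succeq q,\quad r'\succeq r\quad\implies\quad w'\succeq w,
\end{equation}
and the conclusion is strict whenever a premise is strict. The two rectangles may involve the same or different own actions and opponents.
\end{definition}

We use two immediate consequences. Applying \eqref{eq:JI} in both directions gives
\begin{equation}\label{eq:match}
p\simeq p',\quad q\simeq q',\quad r\simeq r'\quad\implies\quad w\simeq w'.
\end{equation}
Taking the second rectangle to be $(p,p,r,r)$ or $(p,q,p,q)$ gives
\begin{equation}\label{eq:ind}
p\succeq q\implies r\succeq w,\qquad\qquad p\succeq r\implies q\succeq w.
\end{equation}
Thus, at a fixed own action, the ranking of $x$ against $x'$ does not depend on $y$, and the ranking of $y$ against $y'$ does not depend on $x$.

\section{Separable Preferences}

Opponent $i$ is \textbf{essential at} $a$ if $(a,x,y)\succ(a,x',y)$ for some $x,x'\in S_i$ and $y\in S_{-i}$. The hypotheses below are those of \citet[Assumptions 1 and 2]{RS}.

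\begin{assumption}\label{as:1}
Every $S_i$ is a connected topological space, and $\succeq$ is continuous: its weak upper and lower contour sets are closed in $S$.
\end{assumption}

\begin{assumption}\label{as:2}
There is an action $a^*\in S_0$ at which at least two opponents are essential, and every profile is indifferent to some profile in $\{a^*\}\times S_+$.
\end{assumption}

\begin{Theorem}[Root and Sadler]\label{theo:main}
Under Assumptions \ref{as:1} and \ref{as:2}, the order $\succeq$ is separable if and only if it is jointly independent. Any two separable representations are positive affine transformations of each other.
\end{Theorem}

\subsection{Proof Preliminaries}

We use three elementary facts about a connected space.
\begin{enumerate}
\item[(C1)] An equivalence relation with open classes has only one class.
\item[(C2)] Two nonempty closed sets that cover the space must meet.
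\item[(C3)] For a continuous weak order, an open lower set that contains a non-maximal point $x$ also contains a point strictly better than $x$.
\end{enumerate}
For (C3), note that the set would otherwise equal $\{z: z\preceq x\}$, which is closed, nonempty, and proper.

Number the opponents so that opponent $1$ is essential at $a^*$, and put $X=S_1$ and $Y=S_{-1}$. Both spaces are connected. We prove the following lemma in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:two}
If Assumptions \ref{as:1} and \ref{as:2} hold and $\succeq$ is jointly independent, there are continuous, nonconstant functions $f:X\to\R$ and $g:Y\to\R$ such that $f(x)+g(y)$ represents $\succeq$ on $\{a^*\}\times X\times Y$.
\end{lemma}

\subsection{Proof of Theorem \ref{theo:main}}\label{sec:proof}

A separable representation $v$ satisfies $v(w)=v(q)+v(r)-v(p)$ on every rectangle, and joint independence follows.

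Conversely, assume joint independence and take $f,g$ from Lemma \ref{lem:two}. Using Assumption \ref{as:2}, define
\[
u(s)=f(x)+g(y)\qquad\text{whenever } s\simeq(a^*,x,y).
\]
Then $u$ represents $\succeq$ on $S$. Its range is the interval $A+B$, where $A=f(X)$ and $B=g(Y)$ are nondegenerate intervals. Each set $\{u\ge c\}$ or $\{u\le c\}$ is a contour set, is empty, or is all of $S$, so $u$ is continuous. Fix $\delta>0$ smaller than the lengths of $A$ and $B$.

\paragraph{Copies.} \emph{If $c_-\le c\le c_+$ lie in $A+B$ and $c_+-c_-\le\delta$, then some rectangle at $a^*$ has $u$-values $(c,\ c_-,\ c_+,\ c_-+c_+-c)$.}

Consider the four intervals
\[
A,\qquad A+(c-c_-),\qquad c-B,\qquad c_+-B.
\]
The first two meet, as do the last two, by the choice of $\delta$. The other four pairs meet because $c$, $c_+$, $c_-$, and $c_-+c_+-c$ all lie in $[c_-,c_+]\subseteq A+B$. Finitely many pairwise intersecting intervals have a common point $\xi$. Choose $x,x',y,y'$ with
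\[
f(x)=\xi,\qquad f(x')=\xi-c+c_-,\qquad g(y)=c-\xi,\qquad g(y')=c_+-\xi.
\]
They form the required rectangle.

\paragraph{Small rectangles.} Take any rectangle, at any own action and for any opponent, whose $u$-values lie within $\delta$ of one another. By \eqref{eq:ind}, after interchanging $x$ with $x'$ or $y$ with $y'$ if necessary, we have $q\preceq p\preceq r$. Take the copy with $(c,c_-,c_+)=(u(p),u(q),u(r))$. The two rectangles are indifferent at three corners, so by \eqref{eq:match} they are indifferent at the fourth. Hence $u(w)=u(q)+u(r)-u(p)$.

\paragraph{All rectangles.} Fix $a$ and $i$, and write $F(x,y)=u(a,x,y)$ on $S_i\times S_{-i}$. By continuity, each point has a product neighborhood in which every rectangle is small. Fix $y_0$, and call $x$ and $x'$ equivalent if $F(x,\cdot)-F(x',\cdot)$ is constant on some neighborhood of $y_0$. This is an equivalence relation, and the previous step shows that its classes are open. By (C1), all points are equivalent. Since $y_0$ was arbitrary, each function $F(x,\cdot)-F(x',\cdot)$ is locally constant on the connected space $S_{-i}$, and hence constant. So $u$ is additive on every rectangle, which means that it is separable.

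\paragraph{Uniqueness.} Any separable representation is $\phi\circ u$ for a strictly increasing $\phi$ on $A+B$. It is additive on the copy with $c=(c_-+c_+)/2$, so
\[
2\phi\Big(\frac{c_-+c_+}{2}\Big)=\phi(c_-)+\phi(c_+)\qquad\text{whenever } 0\le c_+-c_-\le\delta.
\]
On each closed subinterval of length at most $\delta$, the function $\phi$ therefore agrees with an affine function at the dyadic points, and by monotonicity it agrees everywhere. These subintervals overlap, so $\phi$ is affine on $A+B$. \qed

\subsection{Proof of Lemma \ref{lem:two}}\label{sec:lemma}

Write $(x,y)$ for $(a^*,x,y)$. By \eqref{eq:ind}, the order induces continuous weak orders on $X$ and on $Y$, also written $\succeq$, and it is strictly increasing in each. A \textbf{step} is an ordered pair $xx'$ of points in $X$, or $yy'$ of points in $Y$. It is \textbf{rising} if its second point is strictly better than its first. Since two opponents are essential, we can fix rising steps $I_0=x^0x^1$ in $X$ and $J_0=y^0y^1$ in $Y$.

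We compare steps in \emph{different} factors by setting
\[
xx'\sle yy'\iff (x',y)\preceq(x,y'),\qquad\qquad yy'\sle xx'\iff (x,y')\preceq(x',y).
\]
The relation $xx'\sle J$ survives \emph{shrinking}, that is, replacing $x$ by a weakly better point or $x'$ by a weakly worse one. Joint independence gives
\begin{equation}\label{eq:trans}
I\sle J\sle K\sle L\quad\implies\quad I\sle L.
\end{equation}
Indeed, for $I=x_1x_1'$, $J=y_1y_1'$, $K=x_2x_2'$, and $L=y_2y_2'$, this is \eqref{eq:JI} with $p=(x_2',y_1)$, $w=(x_1',y_2)$, $p'=(x_2,y_1')$, and $w'=(x_1,y_2')$. Because \eqref{eq:JI} is symmetric in $q$ and $r$, this and the definitions and arguments below also apply with $X$ and $Y$ interchanged.

\paragraph{Counting.} Let $J=yy'$ be rising. A \emph{chain} from $x$ to $x'$ is a sequence $x=x_0,\dots,x_k=x'$, with $k\ge1$, in which every $x_{l-1}x_l\sle J$. Let $(xx':J)$ be the least possible $k$. Chains always exist. Since $(x,y)\prec(x,y')$, continuity gives
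\begin{equation}\label{eq:nbhd}
xz\sle J\quad\text{and}\quad zx\sle J\qquad\text{for all $z$ in a neighborhood of $x$,}
\end{equation}
and (C1) applies to the relation of being joined by chains in both directions.

Concatenating chains shows that counts are subadditive. If $x\preceq x'\preceq x''$, they are nearly additive:
\begin{equation}\label{eq:near}
(xx'':J)\ \le\ (xx':J)+(x'x'':J)\ \le\ (xx'':J)+1.
\end{equation}
For the second inequality, any chain from $x$ to $x''$ has a step with $x_{l-1}\preceq x'\preceq x_l$, and shrinking allows us to insert $x'$ there.

\paragraph{Rulers.} A \emph{ruler} is a pair of rising steps, $D$ in $X$ and $E$ in $Y$, with $D\sle E\sle D$. Given a ruler, let $N(I)=(I:E)$ for steps in $X$ and $N(J)=(J:D)$ for steps in $Y$. We claim that
\begin{equation}\label{eq:mono}
I\sle J\quad\implies\quad N(I)\le N(J).
\end{equation}
Take $I=xx'$ and $J=yy'$, and induct on $k=N(J)$. If $k=1$, then $I\sle J\sle D\sle E$, and \eqref{eq:trans} gives $N(I)=1$. If $k\ge2$, let $y''$ be the next-to-last point of a shortest chain for $J$. Then $y\preceq y''\preceq y'$, since otherwise shrinking would give a shorter chain. Consider the closed sets
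\[
\{z:(z,y'')\preceq(x,y')\}\qquad\text{and}\qquad\{z:(z,y'')\succeq(x',y)\}.
\]
The first contains $x$, the second contains $x'$, and they cover $X$ because $(x',y)\preceq(x,y')$. By (C2), they share a point $x''$. This says that $xx''\sle y''y'$ and $x''x'\sle yy''$. By induction, $N(I)\le N(xx'')+N(x''x')\le1+(k-1)$, proving \eqref{eq:mono}.

Applying \eqref{eq:mono} to each step of a chain, we obtain
\begin{equation}\label{eq:haar}
N(I)\le(I:J)\,N(J)\qquad\text{for every rising $J$ in the factor opposite to $I$.}
\end{equation}

For each $m\ge1$, some ruler has $N(I_0)>m$. To construct it, use (C3) to choose $x^0=z_0\prec z_1\prec\dots\prec z_m=x^1$. By (C3) again, there is $y\succ y^0$ with $(z_{l-1},y)\prec(z_l,y^0)$ for every $l$. Put $E=y^0y$. Each $(z_{l-1}z_l:E)$ is at least $2$, so \eqref{eq:near} gives $(I_0:E)\ge m+1$. As $(z_0,y^0)\prec(z_0,y)\prec(z_1,y^0)$, fact (C2) gives $x$ with $(x,y^0)\simeq(z_0,y)$, and $D=z_0x$ completes the ruler. Write $N_m$ for its count.

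\paragraph{The limit.} By \eqref{eq:haar}, the ratio $N_m(I)/N_m(I_0)$ is at most $(I:I_0)$ for $I$ in $Y$, and at most $(I:J_0)(J_0:I_0)$ for $I$ in $X$. We can therefore define
\[
\mu(I)=\lim_m\frac{N_m(I)}{N_m(I_0)},
\]
taking the limit along a fixed free ultrafilter. (Such limits exist for bounded sequences, preserve sums and weak inequalities, and agree with ordinary limits.) Then \eqref{eq:mono} and \eqref{eq:haar} hold for $\mu$, and \eqref{eq:near} becomes
\[
\mu(xx'')=\mu(xx')+\mu(x'x'')\qquad\text{for } x\preceq x'\preceq x''.
\]
A step that is not rising has $N_m=1$, so $\mu=0$. A rising step has $\mu>0$. This follows from $1=\mu(I_0)\le(I_0:J)\mu(J)$ for $J$ in $Y$, and then from $\mu(J_0)\le(J_0:I)\mu(I)$ for $I$ in $X$.

Set $f(x)=\mu(x^0x)-\mu(xx^0)$ and $g(y)=\mu(y^0y)-\mu(yy^0)$. Additivity of $\mu$ gives
\[
f(x')-f(x)=\mu(xx')-\mu(x'x),\qquad g(y')-g(y)=\mu(yy')-\mu(y'y).
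\]
In particular, $f$ and $g$ are strictly increasing. They are also continuous. By \eqref{eq:nbhd}, we have $|f(z)-f(x)|\le\mu(J)$ for $z$ near $x$, and subdividing $J_0$ yields rising steps $J$ with $\mu(J)$ arbitrarily small. The argument for $g$ is symmetric.

Finally, suppose $(x',y)\preceq(x,y')$. This means both $xx'\sle yy'$ and $y'y\sle x'x$. Adding the two resulting inequalities for $\mu$ gives
\[
f(x')+g(y)\le f(x)+g(y').
\]
If the preference is strict, then $x'$ or $y$ is non-maximal. By (C3), we can strictly improve that point while keeping the preference. This strictly raises the left side and preserves the inequality, so the original inequality was strict. Hence $f+g$ represents $\succeq$. \qed

\subsection{Discussion}

The proof never needs a third essential opponent, and it needs no case distinction according to which opponents are essential at actions other than $a^*$. Its sufficiency part uses neither the connectedness of $S_0$ nor the strictness clause in joint independence. It also shows that the separable utility is continuous on $S$.

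\section{Strategically Separable Preferences}

We now turn to the family $\{\succeq_{s_+}\}$. It satisfies \textbf{strategic independence} if, for all $a,b\in S_0$, all opponents $i$, and all $s_+,s_+'\in S_+$,
\[
a\succeq_{s_+}b,\quad b\succeq_{s_i',s_{-i}}a,\quad b\succeq_{s_i,s_{-i}'}a\quad\implies\quad b\succeq_{s_+'}a,
\]
with a strict conclusion whenever a premise is strict. Theorem 4 of \citet{RS} asserts that this property implies strategic separability under the following conditions, which make up their Assumption 3.

\subsection{Technical Assumptions}

\begin{assumption}\label{as:3}
All action sets are connected, and the family has four properties.
\begin{enumerate}
\item[(a)] \emph{Joint continuity.} A strict comparison of $a$ with $b$ at $s_+$ persists on a neighborhood of $(a,s_+)$.
\item[(b)] \emph{Connected intervals.} Every set $\{s_i: a\succeq_{s_i,s_{-i}}b,\ b\succeq_{s_i,s'_{-i}}a\}$ is connected.
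\item[(c)] At least three opponents $i$ are \emph{completely essential}. For all $a\ne b$, changing $s_i$ changes the ranking of $a$ and $b$ at some $s_{-i}$, and at every $s_{-i}$ some $s_i$ makes them indifferent.
\item[(d)] \emph{Joint solvability.} Let $i,j$ be completely essential, and take three own actions. Suppose each of the three pairs among them is indifferent when $i,j$ play $(s_i',s_j)$ and the other opponents play a profile that may depend on the pair. Then for every $s_i$, a single $s_j'$ preserves all three indifferences at $(s_i,s_j')$.
\end{enumerate}
\end{assumption}

\subsection{The Result}

\begin{Theorem}\label{theo:counter}
Let $n=3$, let every action set be $\R$, and let the player's payoff be
\[
a\,(s_1+s_2+s_3)^{1/3}-a^2,
\]
with the real cube root. The induced family satisfies Assumption \ref{as:3} and strategic independence, but it is not strategically separable.
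\end{Theorem}

We derive this from a description of the strategically separable preferences based on the sum $t=s_1+\dots+s_n$. Suppose $S_0\subseteq\R$ and $S_i=\R$ for $i\ge1$. The family has \textbf{thresholds} $\tau$ if, for all $a>b$, the player strictly prefers $a$, is indifferent, or strictly prefers $b$ according as $t-\tau(a,b)$ is positive, zero, or negative.

\begin{Prop}\label{prop:chord}
For $n\ge3$, a family with thresholds $\tau$ is strategically separable if and only if there are functions $\gamma,\kappa:S_0\to\R$, with $\gamma$ strictly increasing, such that
\begin{equation}\label{eq:chord}
\tau(a,b)=\frac{\kappa(a)-\kappa(b)}{\gamma(a)-\gamma(b)}\qquad\text{for all } a>b.
\end{equation}
\end{Prop}

\begin{proof}
Given \eqref{eq:chord}, the separable function $\gamma(a)t-\kappa(a)$ represents the family. Conversely, let $v$ be a separable representation. Fix $a>b$, abbreviate $\tau=\tau(a,b)$, and write
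\[
v(a,s_+)-v(b,s_+)=d+\sum_i h_i(s_i),\qquad h_i(0)=0.
\]
This vanishes at both $(x,y,\tau-x-y,0,\dots)$ and $(x+y,0,\tau-x-y,0,\dots)$, so $h_1(x)+h_2(y)=h_1(x+y)$. Thus $h_1=h_2$ is additive. At $(t,0,\dots,0)$ the difference equals $h_1(t-\tau)$, which is positive for $t>\tau$. An additive function that is positive on $(0,\infty)$ is linear, so
\[
v(a,t,0,\dots,0)-v(b,t,0,\dots,0)=\lambda(a,b)\,\big(t-\tau(a,b)\big),\qquad\lambda(a,b)>0.
\]
Fixing an action $o$, we may therefore write $v(a,t,0,\dots,0)-v(o,t,0,\dots,0)=\gamma(a)t-\kappa(a)$. Comparing coefficients gives $\gamma(a)-\gamma(b)=\lambda(a,b)>0$ and \eqref{eq:chord}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:counter}]
The payoff difference between $a$ and $b$ is $(a-b)(t^{1/3}-a-b)$, so the family has thresholds $\tau(a,b)=(a+b)^3$. The difference has the same sign as $(a-b)(t-(a+b)^3)$. This expression is additive across opponents, which gives strategic independence. Part (a) of Assumption \ref{as:3} holds because the payoff is continuous. The sets in (b) are intervals. Each opponent can move $t$ to any real value, giving (c). For (d), the choice $s_j'=s_j+s_i'-s_i$ leaves $t$ unchanged.

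Suppose \eqref{eq:chord} holds. Let $\lambda_1,\lambda_2,\lambda_3>0$ be the increments of $\gamma$ along the actions $-1,0,1,2$. The thresholds between consecutive actions are $-1$, $1$, and $27$, so the increments of $\kappa$ are $-\lambda_1$, $\lambda_2$, and $27\lambda_3$. The remaining thresholds, $\tau(1,-1)=0$, $\tau(2,0)=8$, and $\tau(2,-1)=1$, require
\[
-\lambda_1+\lambda_2=0,\qquad \lambda_2+27\lambda_3=8(\lambda_2+\lambda_3),\qquad -\lambda_1+\lambda_2+27\lambda_3=\lambda_1+\lambda_2+\lambda_3.
\]
The first and third equations give $\lambda_2=13\lambda_3$, while the second gives $7\lambda_2=19\lambda_3$. This contradicts $\lambda_3>0$.
\end{proof}

The example also refutes Corollary 1 of \citet{RS}, on payoffs that depend on an aggregate. The argument for their Theorem 4 fixes a base action, chooses a conversion factor for each pair of other actions, and takes a transitive closure. For this to be consistent, the factors must multiply to one around every triangle. That is a condition on four actions, and the hypotheses do not imply it.

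\section{Final Remarks}

Joint independence compares rectangles at different own actions, and this is why a scale built at one action works at all of them. Rankings of own actions alone carry less information. Even for a sum of opponents' actions, strategic separability requires the thresholds to be the chord slopes of a single curve $(\gamma,\kappa)$. The logarithmic example of \citet{RS} has thresholds of this form, but a general monotone transformation of the aggregate does not. Results that take strategic separability as a hypothesis, such as their Theorems 1 and 2 on functional forms, are not contradicted by our example, though that hypothesis needs separate verification in applications.

\end{document}
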